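\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Dp}{\mathbf{Perf}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\K}{\Bbbk}

\begin{document}

\title{Why full implies faithful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonaco, Orlov and Stellari showed that, under a chain condition on endomorphism rings, the kernel of a full exact functor is an orthogonal summand of the source category. They deduced that a non-zero full exact functor is faithful if it is defined on the perfect complexes, or on the bounded coherent complexes, supported on a connected closed subscheme of a noetherian scheme. We give short and mutually independent proofs of both theorems. They rest on the remark that a morphism killed by a full exact functor is fixed, on either side, by an endomorphism which is killed too.
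\end{abstract}

\maketitle

\section{Introduction}

In general, knowing that a functor is full says nothing about its faithfulness. Exact functors between triangulated categories are more rigid: a full one which kills no non-zero object is faithful (see \cite[p.\ 446]{Ri}). Objects can of course be killed, as happens for the projection from a product of two categories to a factor. Canonaco, Orlov and Stellari \cite{COS} discovered that, under noetherian hypotheses, this is essentially the only thing that can go wrong.

Their proof treats the source of a full exact functor $\F\colon\cat{S}\to\cat{T}$ as the category of compact objects of a compactly generated category. They localize the latter at $\ker\F$, apply the Neeman--Thomason localization theorem and Brown representability, and show that the right adjoint of the localization preserves compactness. The application to schemes takes three more steps. Keller's theorem on dg-categories supplies the ambient category, a homotopy colimit argument verifies a chain condition on endomorphism rings, and the geometric categories are shown to be indecomposable. Full exact functors were later studied by Ringel and Zhang \cite{RZ} and, in tensor triangular geometry, by Sanders \cite[Sect.\ 7]{Sa}, but we know of no other proof of the theorems of \cite{COS}.

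An easy example suggests a shorter route. Let $R$ be a commutative noetherian ring with connected spectrum, let $\cat{S}=\Dp(R)$, and let $I\subseteq R=\End(R)$ be the ideal of endomorphisms killed by $\F$. For $x\in I$, the map from $R$ to the cone of $x$ acquires a left inverse after applying $\F$. Lifting this inverse produces $a\in I$ with $ax=x$. Thus $I=I^2$, and so $I=0$ or $I=R$. One is led to ask:
\medskip

\centerline{\sf Is it enough to look at the morphisms that the functor kills?}
\medskip

\noindent We show that it is. The computation just made is stated in general in Section \ref{sec:general}, and in Section \ref{sec:cat} we deduce from it the categorical theorem. The chain condition in the statement is recalled in Definition \ref{def:in}.

\begin{thm}\label{thm:cat}
Let $\cat{S}$ be an idempotent complete triangulated category which is generated, as a thick subcategory, by a set $S$ of objects with idempotent noetherian endomorphism rings. Then every full exact functor $\F\colon\cat{S}\to\cat{T}$ to a triangulated category is faithful on $(\ker\F)^\perp$, and
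\[
\cat{S}=(\ker\F)^\perp\oplus\ker\F
\]
is an orthogonal decomposition.
\end{thm}

In \cite[Thm.\ 1.1]{COS}, $\cat{S}$ is a thick subcategory of compact objects in a compactly generated category. Idempotents split in any triangulated category with countable direct sums \cite[Prop.\ 3.2]{BN}, hence in its thick subcategories. So that theorem is a special case of Theorem \ref{thm:cat}.

Now let $Z$ be a closed subscheme of a noetherian scheme $X$. We write $\Db_Z(X)$ for the derived category of complexes of $\ko_X$-modules whose cohomology is bounded, coherent and supported on $Z$, and $\Dp_Z(X)$ for its subcategory of perfect complexes. The two extreme choices of $\cat{S}$ in the next statement give \cite[Thm.\ 1.2]{COS}.

\begin{thm}\label{thm:geo}
Let $Z$ be a connected closed subscheme of a noetherian scheme $X$, and let $\cat{S}$ be a full triangulated subcategory of $\Db_Z(X)$ containing $\Dp_Z(X)$. Then every full exact functor $\F\colon\cat{S}\to\cat{T}$ to a triangulated category is either zero or faithful.
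\end{thm}

The proof, in Section \ref{sec:geo}, does not use Theorem \ref{thm:cat}, idempotent noetherian rings or orthogonal decompositions. We show that the morphisms killed by $\F$ determine an idempotent of the coherent sheaf $H^0(A)$, for each $A\in\cat{S}$, and that this idempotent preserves every coherent subsheaf. If the support is connected, it must then be $0$ or the identity. For $\Db_Z(X)$ no outside result is needed. For $\Dp_Z(X)$ we quote one standard fact, which ensures that there are enough perfect complexes (Proposition \ref{prop:enough}).

Section \ref{sec:counter}, on which nothing else depends, illustrates the role of the hypotheses.

\section{A general lemma}\label{sec:general}

From now on $\F\colon\cat{S}\to\cat{T}$ is a full exact functor between triangulated categories, and $\ker\F$ is the thick subcategory of objects sent to zero. We call a morphism $f$ of $\cat{S}$ \emph{null} if $\F(f)=0$. Null morphisms are stable under sums, shifts and composition with arbitrary morphisms. An object lies in $\ker\F$ exactly when its identity is null.

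Fullness enters our proofs only through the following lemma. The computation is the classical one, found in \cite[Lemma 2.1]{COS} and in the proof of \cite[Thm.\ 3.9]{Or}, and part (ii) is \cite[Sect.\ 4.4]{RZ}. What matters here is to keep the two identities in part (i).

\begin{lem}\label{lem:key}
Let $f\colon B\to A$ be a null morphism.
\begin{itemize}
\item[(i)] There are null $a\in\End(A)$ and $b\in\End(B)$ such that $af=f=fb$.
\item[(ii)] The morphism $f$ factors through an object of $\ker\F$.
\end{itemize}
\end{lem}

\begin{proof}
Take a distinguished triangle $B\xrightarrow{f}A\xrightarrow{g}C\to B[1]$. As $\F(f)=0$, the morphism $\F(g)$ has a left inverse, which by fullness is $\F(r)$ for some $r\colon C\to A$. Then $a:=\id-rg$ is null, and $af=f$ because $gf=0$. The same argument in the opposite categories gives $b$.

Since $(\id-a)f=0$, the morphism $f$ factors through $K[-1]$, where $K$ is the cone of $\id-a$. And $K\in\ker\F$ because $\F(\id-a)=\id$.
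\end{proof}

\section{The categorical case}\label{sec:cat}

For a triangulated subcategory $\cat{K}\subseteq\cat{S}$, the objects $A$ with $\Hom(\cat{K},A)=0$ form a thick subcategory $\cat{K}^\perp$, and those with $\Hom(A,\cat{K})=0$ form a thick subcategory ${}^\perp\cat{K}$. Two triangulated subcategories give an \emph{orthogonal decomposition} $\cat{S}=\cat{N}\oplus\cat{K}$ if all morphisms between them, in either direction, vanish and each object of $\cat{S}$ is isomorphic to $N\oplus K$ for some $N\in\cat{N}$ and $K\in\cat{K}$.

\begin{definition}[{\cite[Def.\ 3.1]{COS}}]\label{def:in}
A ring $R$ is called \emph{idempotent noetherian} if the chain $a_0R\subseteq a_1R\subseteq\cdots$ stabilizes whenever the elements $a_i\in R$ satisfy $a_ja_i=a_i$ for all $i<j$.
\end{definition}

The idea of extracting an idempotent from such a chain is due to \cite{COS}, where the chain comes from a localization triangle in the ambient category. Lemma \ref{lem:key} provides it directly.

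\begin{proof}[Proof of Theorem \ref{thm:cat}]
Put $\cat{K}:=\ker\F$ and $\cat{N}:=\cat{K}^\perp\cap{}^\perp\cat{K}$. By Lemma \ref{lem:key}(ii), $\F$ is faithful on $\cat{K}^\perp$.

Fix $A\in S$, and let $I$ be the ideal of null elements of $R:=\End(A)$. We claim that $I=aR$ for some $a\in I$. If not, start from $a_0:=0$ and, given $a_i\in I$, pick $x\in I\setminus a_iR$. Lemma \ref{lem:key}(i), applied to $(a_i,x)\colon A\oplus A\to A$, yields $a_{i+1}\in I$ with
\[
a_{i+1}a_i=a_i\qquad\text{and}\qquad a_{i+1}x=x.
\]
Then $a_iR\subsetneq a_{i+1}R$, and left multiplication by $a_{i+1}$ fixes every element of $a_iR$, in particular $a_0,\dots,a_i$. This contradicts the assumption on $R$ and proves the claim.

By Lemma \ref{lem:key}(i) again, there is $e\in I$ with $ea=a$. So $ex=x$ for all $x\in I$, and in particular $e^2=e$. Write $A=A'\oplus A''$, with $e$ the projection onto $A''$. As $e$ is null, $A''\in\cat{K}$. A null endomorphism $x$ of $A'$, extended by zero to $A$, satisfies $x=ex=0$. By Lemma \ref{lem:key}(i), all null morphisms with source or target $A'$ therefore vanish. Hence $A'\in\cat{N}$.

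Thus $S$ is contained in the full subcategory $\cat{S}'$ of objects isomorphic to $N\oplus K$, with $N\in\cat{N}$ and $K\in\cat{K}$. Any morphism between two such sums is diagonal, say $u\oplus v$. Its cone is the sum of the cones of $u$ and $v$ and, if it is an idempotent, its image is $\im u\oplus\im v$. So $\cat{S}'$ is thick, whence $\cat{S}'=\cat{S}$. Finally, $N\oplus K$ lies in $\cat{K}^\perp$ only if $K=0$, so $\cat{N}=\cat{K}^\perp$.
\end{proof}

\section{The geometric case}\label{sec:geo}

Let $X$, $Z$, $\cat{S}$ and $\F$ be as in Theorem \ref{thm:geo}, and write $H^k$ for the $k$-th cohomology sheaf. We use the following weak form of approximation by perfect complexes, which for $Z=X$ is contained in \cite[Thm.\ 4.1]{LN}.

\begin{prop}[{\cite[Tag 08ES]{St}, \cite[Thm.\ 5.1]{N}}]\label{prop:enough}
For every $W\in\Db_Z(X)$ there is a morphism $P\to W$, with $P\in\Dp_Z(X)$, which is surjective on $H^0$.
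\end{prop}

We only need $P$ to lie in $\cat{S}$, so for $\cat{S}=\Db_Z(X)$ one can take $P=W$ instead.

\begin{lem}\label{lem:image}
Let $A\in\Db_Z(X)$. Every coherent subsheaf $L\subseteq H^0(A)$ is the image of $H^0(f)$ for some $f\colon C\to A$ with $C\in\cat{S}$.
\end{lem}

\begin{proof}
Complete the natural map $\tau_{\le0}A\to H^0(A)/L$ to a distinguished triangle
\[
W\longrightarrow\tau_{\le0}A\longrightarrow H^0(A)/L\longrightarrow W[1]
\]
in $\Db_Z(X)$. On $H^0$, the composition $W\to\tau_{\le0}A\to A$ has image $L$. Precompose it with a morphism $C\to W$ given by Proposition \ref{prop:enough}.
\end{proof}

Connectedness is used through an elementary fact about sheaves. As in \cite[Example 3.2]{Br}, two summands are linked by means of a skyscraper sheaf.

\begin{lem}\label{lem:sheaf}
Let $E$ be a coherent sheaf on $X$ with connected support. If an idempotent $e\in\End(E)$ satisfies $e(L)\subseteq L$ for every coherent subsheaf $L\subseteq E$, then $e=0$ or $e=\id$.
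\end{lem}

\begin{proof}
Write $E=N\oplus M$, with $N=\im e$ and $M=\ker e$. If both are non-zero, their supports meet, and so they share a closed point $z$. Nakayama's lemma gives surjections $p\colon N\to\ko_z$ and $q\colon M\to\ko_z$ onto the skyscraper sheaf of the residue field at $z$. Let $L$ be the kernel of $(p,q)\colon E\to\ko_z$. Then $e(L)=N$ because $q$ is surjective, while $N\not\subseteq L$ because $p\ne0$. This is a contradiction.
\end{proof}

We come to the main step.

\begin{prop}\label{prop:dich}
Let $A\in\cat{S}$ be such that $H^0(A)$ has connected support. Then either all null morphisms to $A$ are zero on $H^0$, or one of them is surjective on $H^0$.
\end{prop}

\begin{proof}
As $H^0(A)$ is noetherian, we can choose a null morphism $g\colon B\to A$ for which $N:=\im H^0(g)$ is maximal. If $h\colon B'\to A$ is null, then so is $(g,h)\colon B\oplus B'\to A$, and hence $\im H^0(h)\subseteq N$. By Lemma \ref{lem:key}(i), $ag=g$ for some null $a\in\End(A)$. Then $e:=H^0(a)$ is the identity on $N$, so that
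\begin{equation}\label{eq:e}
e\,H^0(h)=H^0(h)\qquad\text{for every null morphism $h$ to $A$.}
\end{equation}
Taking $h=a$, we see that $e$ is idempotent.

Let $L\subseteq H^0(A)$ be a coherent subsheaf, and write $L=\im H^0(f)$ with $f\colon C\to A$ as in Lemma \ref{lem:image}. Since $af$ is null, Lemma \ref{lem:key}(i) gives a null $c\in\End(C)$ with $af=afc$. Applying \eqref{eq:e} to $h=fc$, we get
\[
e\,H^0(f)=e\,H^0(fc)=H^0(f)\,H^0(c).
\]
Therefore $e(L)\subseteq L$, and Lemma \ref{lem:sheaf} shows that $e=0$ or $e=\id$. In the first case all null morphisms to $A$ are zero on $H^0$, by \eqref{eq:e}. In the second case $a$ is surjective on $H^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
Suppose that $\F$ is not faithful. By Lemma \ref{lem:key}(ii), $\ker\F$ contains a non-zero object $K$, and after a shift $H^0(K)\ne0$. Proposition \ref{prop:enough}, applied to $W=\ko_Z$, gives $G\in\cat{S}$ such that the support of $H^0(G)$ is all of $Z$.

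Let $B\in\cat{S}$. For $k\in\mathbb{Z}$, put $A:=K\oplus G\oplus B[k]$. The support of $H^0(A)$ is $Z$, and the inclusion $K\to A$ is null but non-zero on $H^0$. By Proposition \ref{prop:dich}, some null morphism to $A$ is surjective on $H^0$. Projecting to $B[k]$ and shifting, we obtain a null morphism $C_k\to B$ which is surjective on $H^k$.

Summing over the finitely many $k$ with $H^k(B)\ne0$ gives a null morphism $g\colon\bigoplus_kC_k\to B$ which is surjective on all cohomology sheaves. By Lemma \ref{lem:key}(i), $bg=g$ for some null $b\in\End(B)$. Then $b$ induces the identity on cohomology, so it is an isomorphism. As $\F(b)=0$, we conclude that $\F(B)=0$.
\end{proof}

\begin{remark}
Proposition \ref{prop:enough} is a formal consequence of a result on which the proof in \cite{COS} also relies. This is \cite[Thm.\ 6.8]{R}: the category $\cat{D}_Z(X)$ of complexes with quasi-coherent cohomology supported on $Z$ is compactly generated, with compact objects $\Dp_Z(X)$. Indeed, the functor $W\mapsto\varinjlim_{P\to W}H^0(P)$, with $P$ running over the compact objects, is homological and preserves direct sums (see \cite[Sect.\ 2]{Kr}). Its natural map to $H^0$ is invertible on compact objects, hence on all of $\cat{D}_Z(X)$. If $H^0(W)$ is coherent, the images of finitely many $H^0(P)$ already generate it.
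\end{remark}

\section{Two counterexamples}\label{sec:counter}

The first example is that of \cite[Sect.\ 5]{COS}, which shows that the statement about perfect complexes in Theorem \ref{thm:geo} fails for non-noetherian schemes. The identities of Lemma \ref{lem:key}(i) explain why it works. For a field $\K$, put
\[
R:=\K[x_1,x_2,\dots]/(x_jx_i-x_i: i<j),\qquad I:=(x_1,x_2,\dots).
\]
Let $\ell_i\subseteq\Spec(R)$ be the affine line on which $x_j=0$ for $j<i$ and $x_j=1$ for $j>i$. Consecutive lines meet, and the only point outside their union is $I$, which lies in its closure. So $\Spec(R)$ is connected. Each $x\in I$ satisfies $x_nx=x$ for large $n$, so the quotient $R/I=\K$ is also the localization of $R$ at $I$. Hence, for perfect complexes $P$ and $Q$,
\[
\Hom_\K(P\otimes_R\K,Q\otimes_R\K)=\Hom_R(P,Q)\otimes_RR/I.
\]
Thus $-\otimes_R\K\colon\Dp(R)\to\Dp(\K)$ is full and non-zero, although it kills $x_1\ne0$.

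The second example shows that idempotent completeness cannot be dropped from Theorem \ref{thm:cat}. Let $\cat{S}\subseteq\Dp(\K)\times\Dp(\K)$ consist of the pairs of complexes with equal Euler characteristics, and let $\F$ be the first projection. This functor is full, and all endomorphism rings in $\cat{S}$ are finite dimensional. The objects of $\ker\F$ have zero first component, and those of $(\ker\F)^\perp$ have zero second component. In both cases the Euler characteristics vanish, so $(\K,\K)$ is not a direct sum of such objects.

\end{document}
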